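\documentclass[preprint,prb,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Polynomial-Time Algorithm and Complexity Threshold for Stabilizer R\'enyi Entropy in Quantum Ising Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stabilizer R\'enyi entropy (SRE) measures quantum magic. Quantum Monte Carlo algorithms for it appear to have polynomial cost, but the evidence is partly numerical. We study this question rigorously for the ferromagnetic transverse field Ising model and every integer or half-integer index $n\neq1$. We show that the SRE density can be computed to any fixed accuracy in polynomial time on every connected graph of bounded degree with bounded couplings, and in linear time on lattices of any dimension. The bounds are uniform in the temperature and include critical and ordered ground states. The key step is a proof that a projection time independent of the system size and of the energy gap suffices. We also classify the cost of high accuracy on general graphs. Polynomial dependence on the inverse error is possible for $n=1/2$, whereas for every $n\geq3/2$ it would yield a fully polynomial approximation scheme for counting bipartite independent sets. For $n=2$ this obstruction already occurs on a diluted square-lattice bilayer.
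\end{abstract}
\maketitle

\section{Introduction}
Entanglement alone does not decide whether a quantum state is hard to simulate. Stabilizer states may be extensively entangled and still have a short classical description~\cite{AG}. The resource that they lack is called magic, and its role in many-body systems is now widely studied.

The most accessible measure of magic is the stabilizer R\'enyi entropy (SRE)~\cite{Leone}, which is the logarithm of a moment of the Pauli expectation values. For pure states and integer index $n\ge2$ it is a magic monotone~\cite{LB}. It is typically extensive, and most numerical studies report its density.

Tensor networks evaluate the SRE well in one dimension~\cite{TN}, while methods for general state vectors take exponential time~\cite{vector}. Liu and Clark~\cite{LC} reached higher dimensions and finite temperatures by writing the SRE of integer index as a ratio of replica partition functions, which they sampled with non-equilibrium quantum Monte Carlo (QMC). Their case for polynomial cost rests on a fit of the signal-to-noise ratio in the Ising model, and on an estimate of the projection length that uses a conjecture and grows with the inverse gap. Ding, Wang and Yan~\cite{DWY} later gave an annealing scheme with polynomially many steps; see also the review~\cite{review}. To our knowledge, no mixing-time bound is known for either sampler. On the analytical side, the thermodynamic limit in two dimensions is studied in Ref.~\cite{Raj}, and the index $1/2$ is known to reduce to single-copy overlaps for Ising ground states~\cite{half} and to a Pfaffian for the thermal critical chain~\cite{KR}. Hardness is known for general two-dimensional tensor network states~\cite{ES}, which says nothing about models whose ordinary thermodynamics is easy.

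In this work, we prove polynomial cost for the SRE density of the Ising model in all dimensions and at all temperatures (Theorem~\ref{thm:main}). We replace the gap-dependent projection estimate by a rigorous bound that involves no gap (Theorem~\ref{thm:proj}). We then show that a cost polynomial in the inverse error as well is impossible for $n\geq 3/2$, unless counting independent sets in bipartite graphs (\#BIS) has a fully polynomial randomized approximation scheme (FPRAS) (Theorem~\ref{thm:hard}). All results are analytical.

\section{Methods}
We consider $N$ spins on a graph, with
\begin{equation}
\hat H=-\sum_{\langle ij\rangle}J_{ij}Z_iZ_j-\sum_ih_iX_i,\qquad J_{ij},h_i\ge0,
\label{eq:H}
\end{equation}
and write $\|\hat H\|_1=\sum J_{ij}+\sum h_i$. The Gibbs state is $\rho_\beta$. Its limit $\rho_\infty$ is the unique ground state when all $h_i>0$. As in Ref.~\cite{LC},
\begin{equation}
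M_n(\rho)=\frac1{1-n}\ln\Big[2^{-N}\sum_P|\Tr\rho P|^{2n}\Big],\qquad
\widetilde M_n=M_n-S_n,
\end{equation}
where $P$ runs over the Pauli strings and $S_n=\ln\Tr\rho^n/(1-n)$. Throughout, $k=2n$ is a positive integer and $n\ne1$.

Call $\hat H$ \emph{regular} if its graph is connected with degree at most $D$, and $J_-\le J_{ij}\le J_+$ and $0\le h_i\le h_+$. Here $D$, $J_->0$, $J_+$ and $h_+$ are fixed. The symbols $C,c$ denote positive constants that depend only on these, on $n$, and on the lattice dimension when there is one.

\begin{theorem}\label{thm:main}
Let $\hat H$ be regular, $\beta\in[0,\infty]$ and $0<\epsilon<1/2$. Put $\bar t=1+\min\{\beta,\epsilon^{-C/\epsilon}\}$. A randomized algorithm returns $M_n(\rho_\beta)/N$ and $\widetilde M_n(\rho_\beta)/N$ within $\epsilon$, with probability at least $3/4$, in time
\begin{equation}
N^{O(1)}\exp\big[(C\bar t/\epsilon)^{O(1)}\big].
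\end{equation}
The exponents $O(1)$ are absolute constants. On subgraphs of the $d$-dimensional hypercubic lattice, open or periodic, a deterministic algorithm does so in time $N\exp[C(\bar t/\epsilon)^d]$.
\end{theorem}

We first extend the replica formula of Ref.~\cite{LC} to odd $k$. Let $\ket0$ and $\ket+$ be the product states polarized along $Z$ and $X$. Let $G=e^{-t\hat H}G_0e^{-t\hat H}$, where $G_0$ is the identity, $\ket+\bra+$ or $\ket0\bra0$. For $a,b\in\mathbb F_2^N$ we claim that
\begin{equation}
\Tr(GX^aZ^b)\ge0 .
\label{eq:pos}
\end{equation}
This holds at $t=0$, and the derivative of the left side is $\Tr(G\{-\hat H,X^aZ^b\})$. The anticommutator of $X^aZ^b$ with $X_i$ is $0$ or $2X^{a+e_i}Z^b$, and with $Z_iZ_j$ it is $0$ or $2X^aZ^{b+e_i+e_j}$. The traces therefore obey a linear differential equation with nonnegative coefficients, which proves Eq.~\eqref{eq:pos}. Such positivity goes back to Ginibre~\cite{Ginibre} and also underlies Bell-basis QMC~\cite{Bell}.

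The absolute values can now be dropped, and the Pauli sum gives one connection tensor $\mathcal T=(I+X^{\otimes k})(I+Z^{\otimes k})$ per site. In the $Z$ basis, with spins $\pm1$, the element $\bra{s'}\mathcal T\ket s$ is $2$ if $\prod_rs^r=1$ and $s'=\pm s$, and is zero otherwise. Hence, for $\rho=G/\Tr G$,
\begin{equation}
M_n(\rho)=\frac1{1-n}\ln\frac{\mathcal Z_{\mathcal A}(G)}{\mathcal Z_{\mathcal A_0}(G)},\qquad
\mathcal Z_{\mathcal A}(G)=\sum_{(s,s')\in\mathcal A}\ \prod_{r=1}^k\bra{s^r}G\ket{s'^r}.
\label{eq:ratio}
\end{equation}
Here $\mathcal A$ imposes $\prod_rs_i^r=1$ and $s_i^rs_i'^r=s_i^1s_i'^1$ at every site, and $\mathcal A_0$ imposes $s_i^r=s_i'^r$. Each condition is a \emph{parity constraint}: it sets a product of spins to $+1$.

The algorithm is as follows.
\begin{enumerate}
\item Set $\tau=\lceil\epsilon^{-C/\epsilon}\rceil$.
\item If $\beta\ge4\tau$, replace $\rho_\beta$ by the pure state $\ket{\phi_\tau}\propto e^{-\tau\hat H}\ket+$. If in addition $N<\ln\tau$, diagonalize $\hat H$ instead, at cost $\tau^{O(1)}$.
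\item Evaluate the logarithm of each partition function in Eq.~\eqref{eq:ratio} and in $S_n$ within $c\epsilon N$.
\end{enumerate}

\section{Implementation on Ising Model}
We prove Theorem~\ref{thm:main} by carrying out Step 3 and then bounding the error of Step 2.

\subsection{Finite Temperature}
Up to a known factor, every quantity in Step 3 has the form
\begin{equation}
Y={\sum_{s,s'}}'\ \prod_{r=1}^l\bra{s^r}e^{-t\hat H}\ket{s'^r},\qquad l\le2k,\quad t\le C\bar t,
\label{eq:Y}
\end{equation}
where the prime denotes parity constraints that each involve only one site.

The path integral for $Y$ has nonnegative weights, so deleting a bond changes $\ln Y$ by at most $ltJ_+$. On a lattice, cut the system into cubes of side at most $\ell$. Averaging over the offset of the cuts shows that some offset deletes at most $2dN/\ell$ bonds. Then $Y$ factorizes over the cubes, and each factor can be computed in time $e^{C\ell^d}$. The choice $\ell=\lceil C\bar t/\epsilon\rceil$ gives the deterministic bound.

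A general graph cannot be cut in this way. We instead use Trotter steps of length $\delta$. With $J_*=\max_i\sum_jJ_{ij}$ and $2\delta J_*\le1$, Appendix~\ref{app:trotter} shows that
\begin{equation}
|\ln Y_\delta-\ln Y|\le2\delta J_*\,l\,(N+3t\|\hat H\|_1).
\label{eq:trotter}
\end{equation}
Each space-time bond has weight proportional to $1-p+p\,\mathbb I[\text{its spins agree}]$. Here $p=1-e^{-2\delta J_{ij}}$ for spatial bonds and $p=1-\tanh\delta h_i$ for temporal bonds. The constraints are factors of the same kind with $p=1$. Expanding all $m$ factors as in the Fortuin--Kasteleyn representation and summing over the spins gives
\begin{equation}
Y_\delta=\text{const}\times\E\,2^{-\operatorname{rank}(x)} .
\label{eq:FK}
\end{equation}
The constant is explicit, the bits $x_1,\dots,x_m$ are independent with means $p_1,\dots,p_m$, and $\operatorname{rank}(x)$ is the rank over $\mathbb F_2$ of the selected constraints. Rank is submodular, so the following lemma applies to $F=-\ln2\cdot\operatorname{rank}$.

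\begin{lemma}\label{lem:super}
Let $F:\{0,1\}^m\to\mathbb R$ be efficiently computable and supermodular, and let it change by at most $1$ when one bit changes. For $0<\gamma<1/2$, one can estimate $\ln\E e^{F(x)}$ within $13\gamma m$, with probability at least $3/4$, in time $m^{O(1)}\exp[O(\gamma^{-2}\ln\gamma^{-1})]$.
\end{lemma}

The lemma is a variant of the additive estimator of Liu and Yin~\cite{LY}, and we claim no novelty for it. Appendix~\ref{app:super} proves the form stated here. A step $\delta$ of order $\epsilon/\bar t$ gives $m\le CN\bar t^2/\epsilon$, so $\gamma=c\epsilon^2/\bar t^2$ suffices. Taking medians of a constant number of runs completes Step 3.

\subsection{Zero Temperature}
The cost of Step 3 grows with $t$, so $t$ must be bounded independently of $N$. The state $\phi_\tau$ may then be almost orthogonal to the ground state. Agreement of local observables would not be enough either, because the SRE depends on exponentially small probabilities. We control the error through the cross ratio
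\begin{equation}
\Gamma(\tau)=\ln\frac{\bra0e^{-\tau\hat H}\ket0\,\bra+e^{-\tau\hat H}\ket+}{\bra0e^{-\tau\hat H}\ket+^2}.
\end{equation}

\begin{theorem}\label{thm:proj}
For every Hamiltonian~\eqref{eq:H} and every $\beta\in[4\tau,\infty]$,
\begin{equation}
|M_n(\rho_\beta)-M_n(\phi_\tau)|\le\frac{4n}{|n-1|}\,\Gamma(\tau),\qquad 0\le S_n(\rho_\beta)\le8\,\Gamma(\tau).
\label{eq:sandwich}
\end{equation}
If $\hat H$ is regular, $\tau\ge C$ is an integer and $N\ge\ln\tau$, then
\begin{equation}
\Gamma(\tau)\le CN\,\frac{\ln\ln\tau}{\ln\tau}.
\label{eq:Gamma}
\end{equation}
\end{theorem}

Equation~\eqref{eq:Gamma} is derived in Appendix~\ref{app:Gamma}. For Eq.~\eqref{eq:sandwich} we use the second Griffiths inequality~\cite{Ginibre}: in a classical spin system with nonnegative multi-spin couplings, the mean of any product of spins is nondecreasing in each coupling. Parity constraints are infinite couplings. Their indicator functions are positive combinations of spin products, so their probabilities are also nondecreasing.

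Let $\pi_G$ be the law of $k$ independent pairs $(s^r,s'^r)$, each with weight $\bra{s^r}G\ket{s'^r}$. Compare
\[
G_f=e^{-\tau\hat H}\ket+\bra+e^{-\tau\hat H},\qquad G=e^{-\beta\hat H},\qquad G_w=e^{-\tau\hat H}\ket0\bra0e^{-\tau\hat H}.
\]
In the Trotter representation, and up to normalization, $G_f$ is obtained from $G$ by deleting all couplings of the middle factor $e^{-(\beta-2\tau)\hat H}$. Likewise $G_w$ is obtained by pinning all spins of that factor to $+1$. The couplings thus increase along $G_f,G,G_w$, and the resulting inequalities survive the limit $\delta\to0$.

Let $U$ be the event that all of $s,s'$ equal $+1$. Since $U\subseteq\mathcal A$, we have $\pi(\mathcal A)=\pi(U)/\pi(U|\mathcal A)$, and all three probabilities are nondecreasing. Therefore
\begin{equation}
0\le\ln\frac{\pi_G(\mathcal A)}{\pi_{G_f}(\mathcal A)}\le\ln\frac{\pi_G(U)}{\pi_{G_f}(U)}\le\ln\frac{\pi_{G_w}(U)}{\pi_{G_f}(U)}=2k\,\Gamma(\tau).
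\end{equation}
The same holds for $\mathcal A_0$. Hence $\ln(\mathcal Z_{\mathcal A}/\mathcal Z_{\mathcal A_0})$ differs between $G$ and $G_f$ by at most $2k\Gamma$ whenever $\beta\ge2\tau$. This is the first bound in Eq.~\eqref{eq:sandwich}.

The same argument applies to $k=2$, where the ratio is $\Tr\rho^2$. It gives $S_2(\rho_\beta)\le4\Gamma$ for $\beta\ge2\tau$. R\'enyi entropies decrease with their index, so for $\beta\ge4\tau$,
\[
S_n(\rho_\beta)\le S_{1/2}(\rho_\beta)=2S_\infty(\rho_{\beta/2})-S_\infty(\rho_\beta)\le2S_2(\rho_{\beta/2})\le8\Gamma .
\]
The case $\beta=\infty$ follows by taking the limit. With $\tau$ as in Step 1, the error of Step 2 is at most $\epsilon N/2$, and Theorem~\ref{thm:main} follows.

\subsection{Thermodynamic Limit}
Take uniform $J$ and $h$ on a cube of side $L$, with open or periodic boundaries. At fixed $\epsilon$, the deterministic algorithm returns an average over blocks in which the full blocks have weight tending to one as $L\to\infty$. The SRE densities therefore form a Cauchy sequence, uniformly in $h\in[0,h_+]$ and $\beta\in[0,\infty]$. So the density has a thermodynamic limit in every dimension, and it is the same for both boundary conditions. By uniformity, the limits $L\to\infty$ and $\beta\to\infty$ commute. The limit is also jointly continuous in $h>0$ and the temperature, including at the quantum critical point.

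\section{Computational Cost}
Subleading terms of the SRE require an additive error of order one or smaller. Call an algorithm \emph{fully polynomial} if it returns $M_n(\rho_\beta)$ within $\epsilon$, with probability at least $3/4$, in time polynomial in $N$, $\beta\|\hat H\|_1$ and $1/\epsilon$. A QMC scheme with polynomial variance and polynomial equilibration time would be of this kind.

Jerrum and Sinclair~\cite{JS} gave an FPRAS for the partition function of every classical zero-field Ising model with nonnegative pair couplings. By Eq.~\eqref{eq:trotter}, this extends to $\Tr e^{-\beta\hat H}$, as shown by Bravyi~\cite{Bravyi}. Thus $S_n$ is easy, and $M_n$ and $\widetilde M_n$ have the same complexity. Spins pinned to $+1$ are allowed, because they can be merged into one vertex. In particular $\Gamma(\tau)$ can be estimated in polynomial time, so Eq.~\eqref{eq:sandwich} provides a computable error bound for any projection time.

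\begin{theorem}\label{thm:hard}
Consider the Hamiltonians~\eqref{eq:H} on arbitrary graphs.
\begin{enumerate}
\item[(a)] For $n=1/2$ there is a fully polynomial algorithm.
\item[(b)] For each $n\in\{3/2,2,5/2,\dots\}$, a fully polynomial algorithm would give an FPRAS for \#BIS.
\item[(c)] For $n=2$, part (b) holds already for connected subgraphs of $\mathbb Z^2\times\{0,1\}$ with $J_{ij}\in\{1,5\}$, $h_i=0$ and $\beta=O(\ln N)$.
\end{enumerate}
\end{theorem}

Part (a) follows quickly from known ideas. At $k=1$, Eq.~\eqref{eq:ratio} reads $M_{1/2}=2\ln\sum_s\bra0\rho_\beta\ket s$, the thermal form of the ground-state identity in Ref.~\cite{half}. Its numerator is an Ising partition function with one pinned time slice, so the FPRAS applies.

Parts (b) and (c) are proved in Appendix~\ref{app:hard}. For $k\ge3$ the connection tensor produces a first-order transition in suitable blocks of spins, and the two coexisting phases encode a bit. Whether \#BIS has an FPRAS is a long-standing open problem, and it is conjectured not to have one~\cite{DGGJ,LY}. Under this conjecture, no SRE algorithm is fully polynomial for all sign-problem free Hamiltonians. The instances in (c) are regular, so the dependence on $1/\epsilon$ in Theorem~\ref{thm:main} cannot then be made polynomial for $n=2$, even on lattices.

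Exponential time is nevertheless unnecessary. Liu and Yin~\cite{LY} approximate the sum of any efficiently computable, positive, rational log-supermodular weight on $m$ bits to fixed relative accuracy in time $\exp[O(m^{1/3}\ln^{4/3}m)]$. For regular $\hat H$ and fixed $\beta$, apply this to Eq.~\eqref{eq:FK} with $\delta$ of order $1/N$, after fixing the bits with $p=1$ and rounding the other $p$. It gives the total SRE to fixed additive error in time $\exp[O(N^{2/3}\ln^{4/3}N)]$.

\section{Conclusion}
We have proved that the SRE density of the ferromagnetic transverse field Ising model is computable in time polynomial in the system size, in every dimension and at every temperature, with no assumption on the gap. At high accuracy, the index $1/2$ remains tractable, while every integer or half-integer index $n\ge3/2$ is \#BIS-hard.

These results have limits. At zero temperature our bound on the cost is doubly exponential in $\epsilon^{-1}\ln\epsilon^{-1}$, so the algorithm is not a practical substitute for QMC. We prove no mixing bound for the existing samplers, and the algorithm does not cover all sign-problem free Hamiltonians. The hardness result concerns inhomogeneous systems at nonzero temperature. The complexity of high accuracy for ground states, and for translation-invariant lattices, remains open.

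\appendix

\section{Derivation for Eq.~\eqref{eq:trotter}}\label{app:trotter}
Expand $e^{-t\hat H}$ and $(e^{\delta\sum h_iX_i}e^{\delta\sum J_{ij}Z_iZ_j})^{t/\delta}$ in the fields. Both are integrals over the same spin paths, with a factor $h_i$ for each flip of spin $i$. The first contains the exponential of $\int\sum J_{ij}s_is_j\,dt'$, and the second contains the exponential of its Riemann sum. The exponents differ by at most $\eta=2\delta J_*$ per flip. Let $f(u)$ be $\ln Y$ with all fields multiplied by $e^u$. Then
\[
f(-\eta)\le\ln Y_\delta\le f(\eta).
\]
The function $f$ is convex and nondecreasing, since $Y$ is a power series in $e^u$ with nonnegative coefficients. The constant path with all spins $+1$ gives $f(0)\ge0$. Dropping the constraints gives $f(1)\le l(N\ln2+et\|\hat H\|_1)$. For $\eta\le1$, convexity yields
\[
f(0)-f(-\eta)\le f(\eta)-f(0)\le\eta\,[f(1)-f(0)],
\]
which proves Eq.~\eqref{eq:trotter}.

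\section{Derivation for Eq.~\eqref{eq:Gamma}}\label{app:Gamma}
We use double random currents~\cite{Aiz} and the counting argument of Burton and Keane~\cite{BK}. These tools were combined in Ref.~\cite{ADS} to study infinite-volume Ising states. Here we need a finite-size estimate that holds on any connected graph.

By continuity we may assume that all $h_i>0$. Let $1/\delta\ge2$ be an integer, and label the time slices $0,\dots,\tau/\delta$ from bottom to top. Spatial edges lie in all slices except the bottom one and have coupling $K=\delta J_{ij}$. Temporal edges have $\tanh K=e^{-2\delta h_i}$. All bounds below are uniform in $\delta$.

Apply a field $g>0$ to the bottom slice. Let $\langle\cdot\rangle_w$ and $\langle\cdot\rangle_f$ be the expectations with the top slice pinned to $+1$ and free, respectively. Integrating the logarithmic derivative of the ratio of the two partition functions gives the discretized cross ratio
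\begin{equation}
\Gamma_\delta=\int_0^\infty dg\sum_{x\in\text{bottom}}\big(\langle\sigma_x\rangle_w-\langle\sigma_x\rangle_f\big).
\label{eq:int}
\end{equation}
Each summand is at most $1$, and $\Gamma_\delta\to\Gamma(\tau)$ as $\delta\to0$.

\textit{Cluster representation.} Take a copy $\sigma$ with pinned top and a copy $\sigma'$ with free top, and put $a=\sigma\sigma'$. Regard the field as edges of coupling $g$ to a ghost vertex with $\sigma=a=1$. The joint weight of an edge $uv$ is
\[
e^{K\sigma_u\sigma_v(1+a_ua_v)}=1+\mathbb I[a_u=a_v]\big[(\cosh2K-1)+\sigma_u\sigma_v\sinh2K\big].
\]
Call the three terms \emph{closed}, \emph{even} and \emph{odd}, and call the last two \emph{open}. A cluster is a connected component under the open edges, ghost edges excluded. The sum over $\sigma$ forces an even number of odd edges at every vertex other than the top vertices and the ghost. The sum over $a$ gives a factor $2$ for each cluster with no open ghost edge. This defines a probability law $\mathbb P$ on edge states.

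Now insert $\sigma_x-\sigma'_x$ and use
\[
(\sigma_x-\sigma'_x)\,e^{g(\sigma_x+\sigma'_x)}=2\sigma_x\,\mathbb I[a_x=-1].
\]
In the surviving terms, $x$ meets an odd number of odd edges, and its cluster has no open ghost edge and carries no factor $2$. Adding an odd ghost edge at $x$ multiplies the weight by $\sinh2g$. This is a bijection onto the event $E_x$ that the ghost edge at $x$ is odd and is the only open ghost edge of its cluster. Hence
\[
\langle\sigma_x\rangle_w-\langle\sigma_x\rangle_f=\frac{2\,\mathbb P(E_x)}{\sinh2g}.
\]
On $E_x$, parity forces the cluster of $x$ to reach the top. Different $x$ for which $E_x$ occurs lie in different clusters. If $\mathcal N$ is the number of clusters that join bottom and top, the integrand of Eq.~\eqref{eq:int} is therefore at most
\begin{equation}
\min\{N,\ 2\,\E\mathcal N/\sinh2g\}.
\label{eq:min}
\end{equation}

\textit{Connecting a box.} For an integer $r\le N$, partition the graph into connected pieces with between $r$ and $Dr$ sites. To do so, root a spanning tree at a leaf and repeatedly remove a minimal subtree of descendants with at least $r$ sites. Attach any remainder to an adjacent piece. A \emph{box} is a piece times the slices $(j-1)/\delta+1,\dots,j/\delta$, where $j=1,\dots,\tau$ is its row. Call a box \emph{solid} if its own open edges connect it. We claim that, conditionally on all edges not inside the box,
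\begin{equation}
\mathbb P(\text{solid}\mid\text{outside})\ge e^{-Cr}.
\label{eq:solid}
\end{equation}

Changing a temporal edge from closed to even multiplies the weight by at least $(\cosh2K-1)/2=\sinh^2K$. Given all other edges, it is thus open with probability at least $\tanh^2K\ge e^{-4\delta h_+}$. All temporal edges of the box are then open with conditional probability at least $e^{-4h_+Dr}$. Condition on this event.

Fix a bond $ij$ of the piece, and condition also on the spatial edges that are not copies of it. Suppose that all $1/\delta$ copies of $ij$ in the box are closed. Choose two of them and make them odd, and exchange even and odd on the temporal edges of $i$ and $j$ between them. This preserves the parity conditions and the conditioning. The image determines both the original configuration and the chosen pair.

Each exchange costs at most a factor $\tanh K\ge e^{-2\delta h_+}$, and at most one cluster factor $2$ is lost. The weight is therefore multiplied by at least $\frac12\sinh^2(2\delta J_-)e^{-4h_+}$. There are at least $1/(4\delta^2)$ pairs, so the odds that some copy of $ij$ is open are at least $\frac12J_-^2e^{-4h_+}$. Applying this successively to the bonds of a spanning tree of the piece proves Eq.~\eqref{eq:solid}.

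\textit{Counting clusters.} Call a box \emph{branching} if, after its vertices are deleted, at least three open components contain a bottom vertex and are joined to the box by an open edge. This event depends only on the edges not inside the box. A box met by three clusters that touch the bottom is branching.

At most $N$ boxes are both solid and branching. Indeed, contract every solid box to a vertex, and in each cluster take a minimal tree that connects its bottom vertices. The leaves of these trees are bottom vertices. Each solid branching box separates three bottom vertices from one another, so it has degree at least three in its tree. A forest has no more such vertices than leaves.

By Eq.~\eqref{eq:solid}, the expected number of branching boxes is at most $Ne^{Cr}$. Every cluster counted by $\mathcal N$ meets the last slice of every row. In that slice a non-branching box meets at most two such clusters, and a branching box meets at most $Dr$. Averaging over the $\tau$ rows and enlarging $C\geq1$ gives
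\[
\E\mathcal N\le N\theta,\qquad\theta=\frac2r+\frac{e^{Cr}}\tau .
\]
Insert this into Eq.~\eqref{eq:min} and split the integral~\eqref{eq:int} at $g=\theta$. The result is
\[
\Gamma(\tau)\le N\theta\,(1+\ln\coth\theta).
\]
The choice $r=\lfloor\ln\tau/(2C)\rfloor$ gives $\theta=O(1/\ln\tau)$ and proves Eq.~\eqref{eq:Gamma}.

\section{Free Energy of Supermodular Weights}\label{app:super}
We prove Lemma~\ref{lem:super} by combining a sequential variational principle, as in Ref.~\cite{LY}, with conditioning on random variables, as in correlation rounding~\cite{BRS}.

Write $\Phi=\ln\E e^F$. For $a\in[-1,1]$ let $q_i(a)=p_ie^a/(1-p_i+p_ie^a)$, and let $d_i(a)$ be the relative entropy of Bernoulli$(q_i(a))$ with respect to Bernoulli$(p_i)$. Both functions are $1/4$-Lipschitz. Let $\mathcal G$ be a grid of spacing $\gamma$ in $[-1,1]$. Order the bits at random and split them into at most $R=\lceil\gamma^{-2}\rceil$ consecutive batches $I_j$ of size at most $\lceil m/R\rceil$, adding empty batches if needed. Set $V_R=F$ and
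\begin{equation}
V_{j-1}(x)=\max_{a\in\mathcal G^{I_j}}\Big\{\E\,V_j(x,\xi)-\sum_{i\in I_j}d_i(a_i)\Big\},\qquad\xi_i=\mathbb I[U_i\le q_i(a_i)].
\label{eq:DP}
\end{equation}
Here $x$ lists the earlier batches, and the $U_i$ are independent and uniform on $[0,1]$. Each $V_j$ changes by at most $1$ per bit. The number $V_0$ is the best expected value of $F-\sum d_i$ over all rules that choose the $a_i$ of a batch from the $U$'s of earlier batches. The Gibbs variational inequality, applied at each step, gives $V_0\le\Phi$.

For a lower bound, let $\mu$ be the product law reweighted by $e^F$. Generate $y\sim\mu$ by $y_i=\mathbb I[U_i\le\pi_i]$, where $\pi_i$ is the conditional mean of $y_i$ given all earlier bits. Let $\bar\pi_i$ be its conditional mean given only the earlier batches. Both lie in the range of $q_i$. Use the rule $q_i(a_i)=\bar\pi_i$, rounded to $\mathcal G$. By the chain rule and convexity of relative entropy, its value is at least $\Phi-\sum_i\E|\pi_i-\bar\pi_i|-\gamma m/2$.

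Let $v_u$ be the mean square of the conditional mean of a random bit given $u$ other random bits. It is nondecreasing in $u$ and lies in $[0,1]$. For the bit in position $u+1$, in a batch preceded by $u_0$ bits, $\E(\pi_i-\bar\pi_i)^2=v_u-v_{u_0}$ on average over the order. These terms sum to at most $\lceil m/R\rceil-1\le m/R$. The Cauchy--Schwarz inequality gives $\E(\Phi-V_0)\le3\gamma m/2$. Hence $\Phi-V_0\le12\gamma m$ with probability at least $7/8$.

Next replace the expectation at each step of Eq.~\eqref{eq:DP} by an average over $Q$ samples of the $U$'s. For fixed $j,x,a$, McDiarmid's inequality bounds the probability that the average of the exact $V_j$ errs by more than $\gamma m/R$ by $2\exp(-2Q\gamma^2m/R^2)$. There are at most $R(2|\mathcal G|)^m$ triples. For a suitable $Q=\gamma^{-O(1)}$, none of them fails with probability at least $7/8$. By induction, the sampled value then lies within $\gamma m$ of $V_0$.

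The sampled value is a maximum over at most $mQ^R$ grid variables, attached to the nodes of a tree of depth $R$ and branching number $Q$. The objective is the average of $F-\sum d_i$ over the leaves. Each argument of $F$ is a nondecreasing function of a single grid variable, so the objective is supermodular on a product of chains. Such a function can be maximized in time polynomial in the total length of the chains~\cite{Sch}. This proves the lemma.

\section{Reduction from \#BIS}\label{app:hard}
Given a directed graph on $\nu$ vertices, let $\Omega$ be the number of $\eta\in\{0,1\}^\nu$ with $\eta_u\le\eta_v$ for every arc $(u,v)$. An FPRAS for $\Omega$ gives one for \#BIS~\cite{DGGJ}. Since $\Tr e^{-\beta\hat H}$ has an FPRAS, it suffices to reduce $\Omega$ to $\mathcal Z_{\mathcal A}$. The use of a first-order transition in such a reduction is due to Goldberg and Jerrum~\cite{GJ}.

Fix $k\ge3$ and $\beta=1$. Our instances have fields $h_i\in\{0,b\}$, and every bond has an endpoint with zero field. Let $s_i\in[-1,1]^k$ be the time averages of the $k$ world lines at site $i$. World lines with zero field are constant, so
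\begin{equation}
\mathcal Z_{\mathcal A}=\text{const}\times\E\exp\Big(\sum_{\langle ij\rangle}J_{ij}\,s_i\cdot s_j\Big),
\label{eq:static}
\end{equation}
with an explicit constant and independent vectors $s_i$. Evaluating the Pauli sum for one spin gives their generating function at field $b$:
\begin{equation}
W_b(\varphi)=\E e^{\varphi\cdot s}=\frac{\prod_r\cosh R_r+\big(b^k+\prod_r\varphi_r\big)\prod_r(\sinh R_r/R_r)}{\cosh^kb+\sinh^kb},\qquad R_r=\sqrt{b^2+\varphi_r^2}.
\label{eq:W}
\end{equation}
The law of $s$ is invariant under reversing an even number of coordinates. At zero field, $s$ is uniform on the sign vectors with product $1$, and $\ln W_0(\varphi)=|\varphi|^2/2+O(|\varphi|^3)$.

\textit{Two coexisting phases.} Let $w(t)=W_b(t\one)$, where $\one=(1,\dots,1)$. We show that, for a suitable $b$, the function $t^{-2}\ln w(t)$ somewhere exceeds its limit at $t=0$.

For $k=3$ and $k=4$ take $b=0$. Then $\ln w=\frac32t^2+t^3+O(t^4)$ and $\ln w=2t^2+\frac23t^4+O(t^6)$, respectively.

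For $k\ge5$ put $u=t^2$ and $R=\sqrt{b^2+u}$. Let $A(u)=\ln\cosh R$, $A_1(u)=\ln(\sinh R/R)$ and $p=1/(1+\tanh^kb)$. With derivatives taken at $u=0$,
\[
\frac{\ln w}k=\big[pA'+(1-p)A_1'\big]u+\big[pA''+(1-p)A_1''+kp(1-p)(A'-A_1')^2\big]\frac{u^2}2+o(u^2).
\]
Here $A'=\tanh b/(2b)$, $A_1'=(\coth b-1/b)/(2b)$, $A''=-\alpha/(4b^3)$ and $A_1''=-\alpha_1/(4b^3)$, where
\[
\alpha=\tanh b-\frac b{\cosh^2b}<1,\qquad\alpha_1=\coth b+\frac b{\sinh^2b}-\frac2b<1 .
\]
The coefficient of $u^2$ is positive exactly when
\begin{equation}
\frac kb\Big(1-\frac{2b}{\sinh2b}\Big)^2>\alpha\,(1+\coth^kb)+\alpha_1(1+\tanh^kb).
\label{eq:crit}
\end{equation}
There are three cases.
\begin{itemize}
\item For $k\ge16$ take $b=k/8$. The left side of Eq.~\eqref{eq:crit} exceeds $5.8$. The right side is below $5$, because $\coth^{8b}b\le\coth^{16}2<2$.
\item For $6\le k\le16$ take $b=7/4$, so that $\alpha=0.742\ldots$ and $\alpha_1=0.144\ldots$. The two sides are $2.13\ldots$ and $2.05\ldots$ at $k=6$, and $5.68\ldots$ and $2.89\ldots$ at $k=16$. The left side is linear in $k$ and the right side is convex, so the inequality holds in between.
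\item For $k=5$ take $b=6/5$ and $t=9/10$, so that $R=3/2$. Then $w=3.289\ldots$ and $t^{-2}\ln w=1.469\ldots$, whereas the limit at $t=0$ is $1.457\ldots$.
\end{itemize}

The function $t^{-2}\ln w(t)$ is analytic and positive, and it tends to zero at infinity. It therefore attains its maximum $k\kappa$ at finitely many $t>0$. Let $t_*$ be the smallest of them, and define on $\mathbb R^k$
\[
\Psi(y)=\kappa t_*^2|y|^2-\ln W_b(t_*y).
\]
H\"older's inequality for the three terms of Eq.~\eqref{eq:W} gives $W_b(\varphi)\le\prod_rw(|\varphi_r|)^{1/k}$. Hence $\Psi\ge0$, it has finitely many zeros, and each coordinate of a zero either vanishes or has modulus at least $1$. The points $0$ and $\one$ are zeros. At the other points of $\{0,1\}^k$ H\"older's inequality is strict, since the coefficient of $Z$ vanishes in some replicas and not in others. Consequently every other zero satisfies $y\cdot(y-\one)\ge c$.

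The function $\Psi$ is analytic and grows quadratically. By the \L ojasiewicz inequality~\cite{Loj}, there is an integer $q\ge2$ such that, for small $\zeta$,
\begin{equation}
\Psi(y)\ge c\,\zeta^q(1+|y|^2)
\label{eq:loj}
\end{equation}
outside the balls of radius $\zeta$ around the zeros.

\textit{Encoding the count.} For a target error $\epsilon$, set $\Lambda=\lceil C(\nu/\epsilon)^2\rceil$, $\zeta=\Lambda^{-5}$ and $B=\Lambda^{5q+5}$. Let $\omega_z$ be the integral of $e^{-B\Psi}$ over the ball around the zero $z$. Since $\Psi(y)\le C|y-z|^2$ near $z$, we have $cB^{-k/2}\le\omega_z\le C$. Put $\vartheta=k^{-1}\ln(\omega_\one/\omega_0)=O(\ln\Lambda)$, and define
\begin{align*}
\mathcal Q(y)&=\Lambda\sum_{(u,v)}y_u\cdot(y_u-y_v)+\Lambda^3\sum_uy_u\cdot(y_u-\one)+\vartheta\sum_u|y_u|^2,\\
\mathcal I&=\int\prod_udy_u\,\exp\Big[-B\sum_u\Psi(y_u)-\mathcal Q(y)\Big].
\end{align*}
On a product of balls, $\mathcal Q$ varies by $O(\nu\Lambda^3\zeta)=O(\epsilon)$. At the centers $y_u=\eta_u\one$, it equals $k\Lambda$ times the number of violated arcs, plus $k\vartheta\sum_u\eta_u$. Each valid $\eta$ therefore contributes $\omega_0^\nu e^{O(\epsilon)}$.

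Any other product of balls either violates an arc or contains a zero other than $0$ and $\one$. In the second case the penalty $c\Lambda^3$ dominates the first sum, which is $O(\Lambda\nu^2)$. These products together contribute at most $\omega_0^\nu e^{-\Lambda+O(\nu\ln\Lambda)}$. Finally, $|\mathcal Q|\le C\Lambda^3\sum_u(1+|y_u|^2)$. By Eq.~\eqref{eq:loj}, the region where some $y_u$ lies outside the balls contributes at most $e^{-c\Lambda^5+C\nu\Lambda^3}$. Since $\Omega\ge1$,
\begin{equation}
\mathcal I=\omega_0^\nu\,\Omega\,e^{O(\epsilon)}.
\end{equation}

\textit{Realization by spins.} In the variables $\varphi_u=t_*y_u$, the integrand of $\mathcal I$ is a Gaussian weight times $\prod_uW_b(\varphi_u)^B$. In each replica the precision matrix is $2B\kappa$ times the identity, plus a matrix with nonpositive off-diagonal entries and absolute row sums $O(\Lambda^3)$. By the Neumann series, the covariance $\Sigma$ is entrywise nonnegative and diagonally dominant. The linear term is positive, so $\varphi_u$ has mean $\mu_u\one$ with $\mu_u>0$. Moreover,
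\[
\Sigma=\sum_{u<v}\Sigma_{uv}(e_u+e_v)(e_u+e_v)^{\mathsf T}+\sum_u\Big(\Sigma_{uu}-\sum_{v\ne u}\Sigma_{uv}\Big)e_ue_u^{\mathsf T}=\sum_jc_jc_j^{\mathsf T},
\]
with at most $\nu^2$ nonzero, nonnegative vectors $c_j$.

Give each vertex $u$ a block of $B$ spins with field $b$, and let $x_u$ be the sum of their vectors $s_i$. Then $W_b(\varphi_u)^B=\E e^{\varphi_u\cdot x_u}$. The Gaussian integral gives, with an explicit constant,
\[
\mathcal I=\text{const}\times\E\exp\Big[\sum_u\mu_u\one\cdot x_u+\frac12\sum_j|v_j|^2\Big],\qquad v_j=\sum_uc_{ju}x_u .
\]
For each $j$, add $L$ spins with zero field, each coupled with strength $c_{ju}/\sqrt L$ to every spin of block $u$. Averaging over them gives
\[
W_0(v_j/\sqrt L)^L=\exp\big[|v_j|^2/2+O(|v_j|^3/\sqrt L)\big].
\]
The $|v_j|$ are polynomially bounded, so a polynomial $L$ makes the total error $O(\epsilon)$. Add one more spin with zero field, coupled with strength $\mu_u$ to every spin of block $u$. By the sign symmetry its vector may be fixed to $\one$, which produces the linear term.

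Equation~\eqref{eq:static} now shows that $\mathcal Z_{\mathcal A}$ is a known multiple of $\Omega e^{O(\epsilon)}$. The size of the instance and its couplings are polynomial in $\nu/\epsilon$. Changing a coupling by $\chi$ changes $\ln\mathcal Z_{\mathcal A}$ by at most $k|\chi|$, so inverse-polynomial precision suffices. The numbers $\kappa$ and $t_*$ depend only on $k$ and are obtained to this precision by a grid search in a fixed interval isolating $t_*$. The $\omega_z$ are obtained by quadrature in the fixed dimension $k$. This proves Theorem~\ref{thm:hard}(b).

\textit{The bilayer.} For $k=4$ the instance is connected and all its fields vanish. The vectors $s_i$ lie in a group of order eight, whose nontrivial characters are the four coordinates $s^r$ and the three products $s^1s^r$ with $r>1$. A bond with $J=1$ at inverse temperature $\beta$ has normalized Fourier coefficients
\[
\lambda_1=\frac{1-z^2}{1+6z+z^2},\qquad\lambda_2=\frac{(1-z)^2}{1+6z+z^2},\qquad z=e^{-4\beta},
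\]
on these two types. For small $z$ we have $\lambda_2\le\lambda_1^{5/4}$. A chain of $\ell$ such bonds thus has logarithmic weight $\lambda\,s\cdot s'+O(\lambda^{5/4})$, up to a known constant, where $\lambda=\lambda_1^\ell$.

Replace each bond of the instance by $\lceil J_{ij}/\lambda\rceil$ parallel chains. An inverse-polynomial $\lambda$ makes the total error $O(\epsilon)$ and requires $\ell=\Theta(e^{4\beta}\ln\lambda^{-1})$. The new graph has $S\le\mathrm{poly}(\nu/\epsilon)\,e^{4\beta}$ sites. Choose $e^{4\beta}$ to be a polynomial in $\nu/\epsilon$ large enough that $S\le e^{8\beta}$ and $e^{-4\beta}\le\epsilon/28$.

In an $S\times S$ bilayer, represent site $i$ by row $i$ of the lower layer and column $i$ of the upper layer, joined at $(i,i)$. Give all these bonds $J=5$. Represent each bond $ij$, $i<j$, by the interlayer bond at $(i,j)$ with $J=1$. By the Griffiths inequality, the two vectors on a strong bond disagree with probability at most that for an isolated bond, which is below $7e^{-20\beta}$. All strong bonds therefore agree except with probability $14S^2e^{-20\beta}\le\epsilon/2$. Contracting them recovers the previous graph, so the two values of $\mathcal Z_{\mathcal A}$ agree up to a known factor and $e^{O(\epsilon)}$. This proves Theorem~\ref{thm:hard}(c).

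\end{document}
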